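\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title[Short time existence via closed manifolds]{Short time existence for harmonic map heat flow via closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Huang and Tam on short time existence of the harmonic map heat flow from a noncompact manifold with time-dependent complete metrics. The solution is obtained as a limit of flows with variable speed on closed manifolds. The analysis consists of two Bochner formulas, the classical maximum principle and local parabolic theory. We also show that the exhaustion function assumed in the theorem is not needed.
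\end{abstract}

\maketitle

\section{Introduction}

In this note, our aim is to reduce the short time existence of the harmonic map heat flow on a noncompact manifold to the case of a closed manifold. The closed case goes back to Eells and Sampson \cite{ES}. For a complete domain with Ricci curvature bounded below, Li and Tam \cite{LT} constructed the flow from a map of bounded energy density when either its image is bounded or the target has nonpositive curvature. In their work on uniqueness of the Ricci flow, Chen and Zhu \cite{CZ} allowed the domain to evolve by a Ricci flow of bounded curvature. Huang and Tam \cite{HT} then treated general time-dependent metrics and maps with unbounded image.

Their setting is the following. Let $g(t)$, $t\in[0,T]$, be a smooth family of complete metrics on a noncompact manifold $M^m$, put $H=\p_tg$, and let $(N^n,h)$ be complete. For a smooth map $f:M\to N$, the problem is
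\begin{equation}\label{e-flow}
\p_tF=\tau(F),\qquad F(\cdot,0)=f.
\end{equation}
The tension field $\tau(F)$, the energy density $e(F)=|dF|^2$, and all norms and derivatives at time $t$ refer to $g(t)$ and $h$. The hypotheses are:
\begin{itemize}
\item[\bf(a1)] $2\Ric(g(t))+H(t)\ge-K(t)g(t)$, with $K\ge0$ and $K_0:=\int_0^TK\,dt<\infty$.
\item[\bf(a2)] $|H|\le at^{-1}$ and $|\n H|\le at^{-3/2}$ for a constant $a>0$.
\item[\bf(a3)] The sectional curvatures of $h$ are at most $\kappa$, where $\kappa\ge0$.
\end{itemize}

We prove \cite[Theorem 1.1]{HT} in the following explicit form.

\begin{thm}[Huang--Tam]\label{t-main}
Assume {\bf(a1)--(a3)}. Assume also that for some $p\in M$ and $C_0>0$ there is a smooth function $\gamma$ on $M$ satisfying, with respect to $g(T)$,
$$
d(p,\cdot)+1\le\gamma\le d(p,\cdot)+C_0,\qquad |\n\gamma|\le C_0,\qquad|\n^2\gamma|\le C_0.
$$
Let $f:M\to N$ be smooth with $e(f;g(t))\le e_0$ on $M$ for every $t\in[0,T]$, and set
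$$
T_0=\min\big\{T,\ (4\kappa e_0\exp(K_0))^{-1}\big\}\qquad(T_0=T\text{ if }\kappa e_0=0).
$$
Then \eqref{e-flow} has a smooth solution on $M\times[0,T_0]$ with
\begin{equation}\label{e-main}
e(F)\le2e_0\exp(K_0),\qquad t\,|\tau(F)|^2\le C(m,a)\,e_0\exp(K_0).
\end{equation}
\end{thm}

The same method, applied once more to the scalar heat equation, gives a strengthening which we have not seen in the literature.

\begin{thm}\label{t-general}
Theorem \ref{t-main} remains true without the assumption that $\gamma$ exists.
\end{thm}

For example, let $g$ be a fixed complete metric with $\Ric\ge-Kg$, where $K\ge0$ is a constant, and let $h$ satisfy {\bf(a3)}. Then every smooth $f$ with $e(f)\le e_0$ can be flowed up to any time $T$ with $4\kappa e_0T\exp(2KT)\le1$, whether or not $f(M)$ is bounded. This answers the question in the opening paragraph of \cite{HT} with no further condition on $M$.

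The proof in \cite{HT} completes bounded domains conformally and solves the equation on them by iteration. It uses Gaussian bounds and a Harnack inequality for the heat kernel of an evolving metric \cite{CTY}, and a maximum principle on noncompact manifolds. More recently, Lee \cite[\S2]{Lee} combined conformal completion with the Dirichlet problems of \cite{CZ}; see also \cite{Flower}. That construction allows an evolving target, but assumes two-sided curvature bounds on both manifolds.

We use none of these tools. We double a large piece of $M$ to get a closed manifold, and solve there
\begin{equation}\label{e-slow}
\p_tF=\psi\,\tau(F),
\end{equation}
where the speed $\psi>0$ equals $1$ on a given compact set. The curvature created by doubling enters the estimates only through $\psi\Ric$, so it is harmless if $\psi$ is small near the fold. However, slowing the flow spoils {\bf(a1)}, because
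$$
2\psi\Ric+H=\psi(2\Ric+H)+(1-\psi)H.
$$
The main observation is that, in the evolution of $\psi e(F)$, the last term is compensated as soon as $\p_t\log\psi\le-(1-\psi)a/t$. This holds if $\psi$ is a positive cutoff function raised to a power proportional to $t^a$. Each approximate solution then exists up to time $T_0$ with the desired bounds, and one passage to the limit finishes the proof.

Several ingredients are borrowed. Multiplying a flow by a cutoff, and weighting the estimated quantity by the same cutoff, is the idea of Yang's local Ricci flow \cite{Yang}, which Xu \cite{Xu} used for existence on noncompact manifolds. Doubling was used to construct Ricci flows on open manifolds in \cite{MT,CW}. The Bochner formulas are variants of those in \cite{ES,Hartman}. From \cite{HT} we take the idea of starting at a positive time, and that of controlling the tension field by the good term in the evolution of the energy density. No result of \cite{HT} is used.

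Section \ref{s-pre} fixes notation and recalls the local parabolic theory. Section \ref{s-main} proves Theorem \ref{t-main}. Section \ref{s-heat} is needed only for Theorem \ref{t-general}.

\section{Preliminary}\label{s-pre}

In this section $Y^m$ is any manifold and $I$ is a compact interval. The metrics $g(t)$ and the function $\psi>0$ are smooth on $Y\times I$. We write
$$
H=\p_tg,\qquad P=\p_t-\psi\Delta_{g(t)}.
$$

\subsection{Two identities}

Let $F:Y\times I\to N$ be smooth. Denote by $D$ the connection on tensors with values in $F^{-1}TN$, so that $\tau=\tau(F)=\tr DdF$. Let $S$ be the curvature tensor of $h$, with the sign for which {\bf(a3)} gives $\la S(v,w)w,v\ra\le\kappa|v|^2|w|^2$. Write $e=e(F)$ and $V=\p_tF$, and let $F_i$ be the components of $dF$ in an orthonormal frame. Repeated indices are summed. The Bochner formula of \cite{ES} reads
\begin{equation}\label{e-bochner}
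\tfrac12\Delta e=|DdF|^2+\la D\tau,dF\ra+\la\Ric,F^*h\ra-\la S(F_i,F_j)F_j,F_i\ra.
\end{equation}
In coordinates, $\tau=g^{ij}\big(D_i(\p_jF)-\Gamma_{ij}^k\p_kF\big)$. Differentiating in $t$, and using $D_t\p_jF=D_jV$ and $[D_t,D_i]=S(V,\p_iF)$, we get
\begin{equation}\label{e-dtau}
D_t\tau=\Delta V+S(V,F_i)F_i-H_{ij}(DdF)_{ij}-dF(Z).
\end{equation}
Here $Z=\tr_g\p_t\Gamma=\operatorname{div}H-\frac12\n\tr H$, so $|Z|\le\frac32\sqrt m\,|\n H|$.

\subsection{A semi-linear system}

By Nash's theorem we may regard $N$ as a Riemannian submanifold of some $\R^q$. The next lemma is standard.

\begin{lma}\label{l-local}
Let $f:Y\to N$ be smooth and let $s<s'$ be points of $I$.
\begin{itemize}
\item[(i)] If $Y$ is closed, then \eqref{e-slow} with $F(\cdot,s)=f$ has a unique smooth solution for a short time after $s$.
\item[(ii)] Let $\Omega'\Subset\Omega\Subset Y$ be open. Suppose $F$ is a smooth solution of \eqref{e-slow} on $\Omega\times[s,s')$ with $F(\cdot,s)=f$, with $e(F)\le\Lambda$, and with image in a compact set $N_0\subset N$. Then every space-time derivative of $F$ is bounded on $\Omega'\times[s,s')$. The bound depends only on its order, on $g,\psi,f,\Omega,\Omega',\Lambda,N,N_0$, and on a positive lower bound for $s'-s$.
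\end{itemize}
\end{lma}

\begin{proof}
Let $\Pi$ be the normal projection of a tubular neighborhood onto $N$. For maps into $N$, equation \eqref{e-slow} is the system
\begin{equation}\label{e-system}
PF=-\psi\,\Pi''(F)(F_i,F_i).
\end{equation}

(i) On a closed manifold, a strictly parabolic semi-linear system with scalar principal part and smooth data has a unique smooth solution for a short time \cite[Chapter 15]{Taylor}. Apply this to \eqref{e-system} and put $w=F-\Pi(F)$. At $\Pi(F)$ the vector $w$ is normal to $N$, while $Pw=-\Pi'(F)PF$ is tangent. Hence $P|w|^2=-2\psi|\n w|^2\le0$, and $w\equiv0$.

(ii) Each component of $F$ is bounded and solves a scalar linear equation with bounded right side and smooth initial value. The linear $W^{2,1}_r$ and Schauder estimates hold locally in space up to the initial time \cite[Chapter IV, \S\S9--10]{LSU}. The first, with $r>m+2$, bounds $F$ and $\n F$ in a parabolic H\"older norm on a smaller domain. The right side of \eqref{e-system} is then bounded in that norm, and repeated use of the second bounds all derivatives.
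\end{proof}

\section{Short time existence of the flow}\label{s-main}

\subsection{A priori estimates}\label{s-est}

Let $X^m$ be a closed manifold, let $0<s<T$, and let $g(t)$ and $\psi>0$ be smooth on $X\times[s,T]$. We assume {\bf(a3)} and the following versions of {\bf(a1)} and {\bf(a2)}.
\begin{itemize}
\item[\bf(b1)] For some $k(t)\ge0$ with $\int_s^Tk\,dt\le K_1$,
$$
\mathcal R:=2\psi\Ric+H+\Big(\Delta\psi-9m\frac{|\n\psi|^2}{\psi}-\p_t\log\psi\Big)g\ge-k(t)g.
$$
\item[\bf(b2)] $\p_t\psi\le0$, $\ |H|\le at^{-1}$ and $\sqrt\psi\,|\n H|\le at^{-3/2}$.
\end{itemize}
Since $X$ is compact, the least $k\ge0$ with $\mathcal R\ge-kg$ is continuous. So we may assume that $k$ is continuous.

For a solution $F$ of \eqref{e-slow}, put
$$
E=\psi\,e(F),\qquad B=\psi|DdF|,\qquad\sigma=t-s.
$$
Note that $V=\psi\tau$ satisfies $|V|\le\sqrt m\,B$.

\begin{lma}\label{l-evol}
Every smooth solution of \eqref{e-slow} satisfies, for $t>s$,
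\begin{align}
PE&\le kE+2\kappa E^2-B^2,\label{e-E}\\
P|V|^2&\le2\kappa E|V|^2+2a\sigma^{-1}B|V|+3a\sqrt m\,\sigma^{-3/2}\sqrt E\,|V|.\label{e-V}
\end{align}
\end{lma}

\begin{proof}
We have $\p_te=-\la H,F^*h\ra+2\la D(\psi\tau),dF\ra$. Together with \eqref{e-bochner} and $|\tau|\le\sqrt m\,|DdF|$, this gives
\begin{equation}\label{e-e}
\begin{split}
Pe\le{}&-\la2\psi\Ric+H,F^*h\ra+2\kappa\psi e^2\\
&-2\psi|DdF|^2+2\sqrt{me}\,|\n\psi||DdF|.
\end{split}
\end{equation}
Now $PE=\psi Pe+eP\psi-2\psi\la\n\psi,\n e\ra$ and $|\n e|\le2\sqrt e\,|DdF|$. The terms containing $\n\psi$ therefore contribute at most
$$
(2\sqrt m+4)\sqrt e\,|\n\psi|B\le B^2+9m|\n\psi|^2e.
$$
Thus $PE\le-\psi\la\mathcal R,F^*h\ra+2\kappa E^2-B^2$, and {\bf(b1)} gives \eqref{e-E}.

Next, $D_tV=(\p_t\log\psi)V+\psi D_t\tau$. By \eqref{e-dtau},
\begin{align*}
P|V|^2={}&2(\p_t\log\psi)|V|^2-2\psi|DV|^2\\
&+2\psi\big\la S(V,F_i)F_i-H_{ij}(DdF)_{ij}-dF(Z),V\big\ra.
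\end{align*}
The first two terms are nonpositive. Estimating the rest by {\bf(a3)}, {\bf(b2)} and $\sigma\le t$ gives \eqref{e-V}.
\end{proof}

\begin{lma}\label{l-closed}
Let $f:X\to N$ be smooth with $\psi\,e(f)\le e_0$ at $t=s$, and suppose that
\begin{equation}\label{e-time}
4\kappa e_0\exp(K_1)(T-s)\le1.
\end{equation}
Then \eqref{e-slow} has a smooth solution on $X\times[s,T]$ with $F(\cdot,s)=f$, and
\begin{equation}\label{e-bounds}
E\le2e_0\exp(K_1),\qquad\sigma|V|^2\le C(m,a)\,e_0\exp(K_1).
\end{equation}
\end{lma}

\begin{proof}
Let $F$ be the solution from Lemma \ref{l-local}(i), on the largest interval $[s,T')\subset[s,T]$ on which it exists. Put $c=\exp(K_1)$ and $\Theta=\exp(-\int_s^tk)\,E$, so that $E\le c\Theta$. By \eqref{e-E},
\begin{equation}\label{e-Theta}
P\Theta\le2\kappa c\,\Theta^2-c^{-1}B^2.
\end{equation}
The maximum principle and \eqref{e-time} give $\Theta\le e_0/(1-2\kappa ce_0\sigma)\le2e_0$. This is the first bound. It also shows that $2\kappa\sigma E\le2\kappa c\sigma\Theta\le1$. Hence \eqref{e-Theta}, \eqref{e-V} and $|V|\le\sqrt m\,B$ yield
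\begin{align*}
P(c\sigma\Theta)&\le4ce_0-\sigma B^2,\\
P(\sigma^2|V|^2)&\le(3m+2a\sqrt m)\,\sigma B^2+3ma\sqrt{\sigma E}\,B\le A\sigma B^2+E,
\end{align*}
where $A=3m+2a\sqrt m+\frac94m^2a^2$. So $Q=\sigma^2|V|^2+Ac\sigma\Theta$ satisfies $PQ\le(4A+2)ce_0$ and vanishes at $t=s$. Therefore $Q\le(4A+2)ce_0\sigma$, which gives the second bound.

Integrating the second bound in time, we find
\begin{equation}\label{e-dist}
d_N\big(F(x,t),f(x)\big)^2\le4C(m,a)\,e_0\exp(K_1)\,(t-s).
\end{equation}
As $N$ is complete, $F$ stays in a compact set. Also $e(F)\le E/\min\psi$ is bounded. By Lemma \ref{l-local}(ii), $F$ extends smoothly to $t=T'$. If $T'<T$, we could continue it by Lemma \ref{l-local}(i); the two pieces would join smoothly, since the equation determines time derivatives from space derivatives. Hence $T'=T$.
\end{proof}

\subsection{Short time existence}

We return to $(M,g(t))$. The function $\gamma$ is used only through the following property.
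\begin{itemize}
\item[\bf(e)] For each $s\in(0,T)$ there is a smooth $\rho\ge0$ on $M\times[s,T]$ such that $\rho(\cdot,s)$ is proper, $\p_t\rho\ge0$, and $|\n\rho|+|\Delta\rho|$ is bounded.
\end{itemize}
In Theorem \ref{t-main} we can take $\rho=\gamma$. Indeed, $|H|$ and $|\p_t\Gamma|\le\frac32|\n H|$ are bounded on $M\times[s,T]$ by {\bf(a2)}. So on this interval $g(t)$ is uniformly equivalent to $g(T)$, and $\Gamma(t)-\Gamma(T)$ is bounded.

\begin{prop}\label{p-double}
Assume {\bf(a1)}, {\bf(a2)} and {\bf(e)}. Let $0<s<T$, let $\e>0$, and let $\Omega\Subset M$ be open. Then there are a closed manifold $X^m$, a smooth map $\pi:X\to M$, and smooth metrics $\bar g(t)$ and a smooth function $0<\psi\le1$ on $X\times[s,T]$, such that:
\begin{itemize}
\item[(i)] $\pi^*g(t)\le\bar g(t)$.
\item[(ii)] $X$ contains an open copy of $\Omega$ on which $\pi$ is the identity, $\bar g(t)=g(t)$ and $\psi=1$.
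\item[(iii)] $\bar g$ and $\psi$ satisfy {\bf(b1)} with $k=K+\e$, and they satisfy {\bf(b2)}.
\end{itemize}
\end{prop}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{t-main}]
Choose $s_j\downarrow0$ in $(0,T_0)$ and increasing open sets $\Omega_j\Subset M$ which exhaust $M$. Apply Proposition \ref{p-double} with $s=s_j$, $\e=s_j/T_0^2$ and $\Omega=\Omega_j$. On $[s_j,T_0]$, condition {\bf(b1)} holds with $K_1=K_0+s_j/T_0$. By the definition of $T_0$,
$$
4\kappa e_0\exp(K_1)(T_0-s_j)\le\exp(s_j/T_0)(1-s_j/T_0)\le1.
$$
By (i), $e(f\circ\pi;\bar g(s_j))\le e_0$. So Lemma \ref{l-closed} applies to $f\circ\pi$ on $[s_j,T_0]$. By (ii), its solution restricts to a solution $F_j$ of $\p_tF=\tau(F)$ on $\Omega_j\times[s_j,T_0]$, with $F_j(\cdot,s_j)=f$ and
\begin{align*}
e(F_j)&\le2e_0\exp(K_0+s_j/T_0),\\
(t-s_j)|\tau(F_j)|^2&\le C(m,a)\,e_0\exp(K_0+s_j/T_0).
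\end{align*}

Fix $\Omega'\Subset\Omega\Subset M$. By \eqref{e-dist}, for large $j$ the sets $F_j(\Omega\times[s_j,T_0])$ lie in one compact subset of $N$. Lemma \ref{l-local}(ii), with $Y=M$, $I=[0,T]$ and $\psi=1$, then bounds every derivative of $F_j$ on $\Omega'\times[s_j,T_0]$ independently of $j$. By the Arzel\`a--Ascoli theorem, a subsequence of the maps
$$
(x,t)\longmapsto F_j\big(x,\ s_j+(1-s_j/T_0)t\big)
$$
converges smoothly on compact subsets of $M\times[0,T_0]$. The limit solves \eqref{e-flow} and satisfies \eqref{e-main}.
\end{proof}

\subsection{Proof of Proposition \ref{p-double}}\label{s-double}

Put $\mu(t)=2(t/s)^a$, so that $\mu\ge2$ and $\mu'=a\mu/t$ on $[s,T]$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and let $\eta=\chi(\rho/R)$. Then $\p_t\eta\le0$. By {\bf(e)}, we can fix $R$ so large that $\eta=1$ on $\Omega\times[s,T]$ and
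\begin{equation}\label{e-eta}
\mu|\Delta\eta|+9m\mu^2|\n\eta|^2\le\e\qquad\text{on }M\times[s,T].
\end{equation}
Each $\eta(\cdot,t)$ is supported in $\{\rho(\cdot,s)\le2R\}$, which is a compact subset of $U=\{\rho(\cdot,s)<3R\}$.

\smallskip
{\it The manifold.} Take a smooth proper function $\beta:M\to[0,\infty)$ which vanishes on $U$. By Sard's theorem, after multiplying $\beta$ by a positive constant we may assume that $1$ is a regular value. Then
$$
X=\{(x,y)\in M\times\R:\ \beta(x)+y^2=1\}
$$
is a smooth compact hypersurface. Let $\bar g(t)$ be the restriction of $g(t)+dy^2$ to $X$, and let $\pi(x,y)=x$. Then (i) holds. Consequently $\bar H=\p_t\bar g=\pi^*H$ satisfies $|\bar H|\le a/t$ on all of $X$. The open set $\pi^{-1}(U)=U\times\{\pm1\}$ consists of two isometric copies of $U$.

\smallskip
{\it The speed.} Regard $\eta$ as a function on $X\times[s,T]$ by means of $\pi$. From now on, norms and derivatives refer to $\bar g$. For $0<\delta<1$ define
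$$
\zeta=\delta+(1-\delta)\eta,\qquad\psi=\zeta^{\mu(t)}.
$$
Then $0<\psi\le1$, and (ii) holds for $\Omega\times\{1\}$. Since $\zeta\le1$, $\p_t\zeta\le0$ and $\mu\ge2$, we have
$$
\Delta\psi\ge-\mu|\Delta\eta|,\qquad\frac{|\n\psi|^2}{\psi}\le\mu^2|\n\eta|^2,\qquad\p_t\log\psi\le\frac at\log\psi\le-\frac at(1-\psi).
$$
In particular $\p_t\psi\le0$. Inequality \eqref{e-eta} holds on $X$ as well, because $\eta$ is supported in $\pi^{-1}(U)$. Therefore
$$
\mathcal R\ge\psi\big(2\Ric(\bar g)+\bar H\big)+(1-\psi)\Big(\bar H+\frac at\bar g\Big)-\big(\mu|\Delta\eta|+9m\mu^2|\n\eta|^2\big)\bar g,
$$
where the middle term is nonnegative because $|\bar H|\le a/t$.

On $\pi^{-1}(U)$, the inequalities in (iii) now follow from {\bf(a1)}, {\bf(a2)}, \eqref{e-eta} and $\psi\le1$. On the rest of $X$, the function $\eta$ and its derivatives vanish, and $\psi\le\delta^2$. The tensors $\Ric(\bar g)$, $\bar H$ and $\n\bar H$ do not depend on $\delta$, and they are bounded on the compact set $X\times[s,T]$. So for small $\delta$ we have $\mathcal R\ge-\e\bar g$ and $\sqrt\psi\,|\n\bar H|\le aT^{-3/2}$ there. This proves (iii). \qed

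\section{An exhaustion function from the heat equation}\label{s-heat}

Theorem \ref{t-general} follows from Section \ref{s-main} and the next lemma. The idea of improving an exhaustion function by the heat equation appears in \cite{Tam}.

\begin{lma}
Conditions {\bf(a1)} and {\bf(a2)} imply {\bf(e)}.
\end{lma}

\begin{proof}
Fix $s\in(0,T)$ and work on $[s/2,T]$. There $H$ is bounded and the metrics are uniformly equivalent. A $1$-Lipschitz function on a Riemannian manifold is a uniform limit of smooth $2$-Lipschitz functions \cite{GW}. Applying this to a distance function of $g(T)$, we get a smooth proper $u_0\ge0$ whose gradient is bounded on $M\times[s/2,T]$.

For $R\ge1$, construct $\eta$, $X$, $\bar g$ and $\zeta$ as in \S\ref{s-double} with $u_0$ in place of $\rho$, without requiring \eqref{e-eta}. This time take the time-independent speed $\psi=\zeta^2$. Below, $C$ denotes constants independent of $R$. If $\delta$ is small, the argument at the end of \S\ref{s-double} shows that {\bf(b2)} holds on $X\times[s/2,T]$ and that
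$$
2\psi\Ric(\bar g)+\bar H=\psi\big(2\Ric(\bar g)+\bar H\big)+(1-\psi)\bar H\ge-(K+C)\bar g.
$$
Moreover $|\n\psi|^2\le4\psi|\n\eta|^2\le C\psi$.

Let $u$ solve the linear equation $\p_tu=\psi\Delta u$ on $X\times[s/2,T]$ with initial value $u_0\circ\pi$. This is \eqref{e-slow} with $N=\R$ and $\kappa=0$. For $e=|\n u|^2$, inequality \eqref{e-e} gives
$$
Pe\le(K+C)e-\psi|\n^2u|^2\le(K+C)e-B^2.
$$
The proof of \eqref{e-V} did not use {\bf(b1)}, and $E\le e$. Thus \eqref{e-E} and \eqref{e-V} both hold with $e$ in place of $E$, with $\sigma=t-s/2$, and, as in \S\ref{s-est}, with a continuous $k\le K+C$. The derivation of \eqref{e-bounds} used only these two inequalities, the initial bound and $|V|\le\sqrt m\,B$. Hence
$$
|\n u|\le C,\qquad|\p_tu|\le C(t-s/2)^{-1/2},\qquad|u-u_0\circ\pi|\le C.
$$

Restrict $u$ to $\{u_0<R\}\times\{1\}$ and let $R\to\infty$. By Lemma \ref{l-local}(ii), a subsequence converges to a smooth solution $v$ of $\p_tv=\Delta v$ on $M\times[s/2,T]$ with the same bounds. On $M\times[s,T]$, the quantities $|v-u_0|$, $|\n v|$ and $|\Delta v|=|\p_tv|$ are at most some constant $C'$. So $\rho=v+C'(1+t)$ has the properties in {\bf(e)}.
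\end{proof}

\end{document}
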